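\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ev}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
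\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\AIP}{AIP}
\DeclareMathOperator{\BA}{BA}
\DeclareMathOperator{\Ev}{\mathbf{Ev}}
\DeclareMathOperator{\Full}{Full}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\Bit}{Bit}

\begin{document}

\title{One promise template can simulate infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relaxation hierarchies for constraint satisfaction problems (CSPs) obey gap
theorems. For example, a finite template is either solved by a constant level
of the Sherali--Adams hierarchy or needs a level linear in the number of
variables. We ask whether any gap remains for promise CSPs (PCSPs) and the
$\BLP+\AIP$ hierarchy, which combines linear programming with linear equations
over the integers.

We show that none does. For every computable, non-decreasing and unbounded
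function $g$, there is a finite PCSP template that is solved by level $g(n)$ on
large instances with $n$ variables, but by no constant level.

The proof rests on a simulation theorem: any computable sequence of templates
with a common strict structure can be packed into one finite template. This
also has a consequence for the open problem of a PCSP dichotomy. If every
finite-template PCSP is tractable or NP-hard, then every such sequence of
tractable templates is solved by a single algorithm, in polynomial time with an
exponent that does not depend on the member of the sequence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many levels of a relaxation hierarchy can a fixed constraint problem need?
In the familiar examples the answer is extreme. A constant level of the
Sherali--Adams hierarchy decides 2-SAT, whereas linear equations modulo two
need a linear level~\cite{Gri01,Sch08}. A problem that needs, say,
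$\log\log n$ levels would be a natural candidate for being neither tractable
nor NP-hard. This paper is about whether finitely many types of constraints on
a finite domain can produce such behaviour. We first recall what is known
without promises.

\paragraph{Constraint satisfaction}
For a finite relational structure $\A$, the \emph{constraint satisfaction
problem} $\CSP(\A)$ asks whether a given structure $\X$ has a homomorphism to
$\A$, written $\X\to\A$. Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} proved the
conjecture of Feder and Vardi~\cite{FV98} that each such problem is tractable or
NP-complete. Thus the intermediate problems of Ladner~\cite{Lad75} do not occur
among finite-template CSPs.

The dichotomy has counterparts for particular algorithms. Either $\CSP(\A)$ has
bounded width~\cite{BK14}, and then a constant level of the Sherali--Adams
hierarchy solves it, or even the Lasserre hierarchy needs a linear
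level~\cite{AO19,TZ18}. The tractable side is also quite uniform. Zhuk recently
showed that every tractable CSP is solved by the singleton version of arc
consistency combined with a constant level of the affine integer
relaxation~\cite{Zhu26}. Moreover, these CSPs are fixed-parameter tractable in
the size of the domain~\cite{FPT26}.

\paragraph{Promise constraint satisfaction}
A \emph{promise} template is a pair $(\A,\B)$ of finite structures with
$\A\to\B$. The problem $\PCSP(\A,\B)$ is to tell instances with $\X\to\A$ from
instances with $\X\not\to\B$~\cite{AGH17,BG21,BBKO21}. We call $\A$ the
\emph{strict structure} and $\B$ the \emph{target}. The best-known example is
colouring a 3-colourable graph with a constant number of colours, which was
proved NP-hard only this year (see~\cite{FMW26}). Dichotomies are known for
fragments, such as symmetric Boolean templates~\cite{FKOS19}. Whether there is
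one for all PCSPs is open.

A standard algorithm for PCSPs is $\BLP+\AIP$~\cite{BGWZ20}. It solves the basic
linear program and then looks for an integer solution of the same equations
within the support of the linear program. Applying it to sets of $k$ variables
gives the $k$-th level $\BA^k$ of the $\BLP+\AIP$ hierarchy~\cite{CZ23}.

\paragraph{Related work}
No constant level of this hierarchy solves approximate graph
colouring~\cite{CZ23}, and no constant level solves a certain tractable CSP
found by Lichter and Pago~\cite{LP25}. Chan and Ng~\cite{CN25} proved linear
lower bounds on random instances. Barto, Hadek and Zhuk~\cite{BHZ26} showed that
the power of each level depends only on the polymorphisms of the template, but
the levels remain poorly understood~\cite{Zhu26}. We are not aware of an earlier
finite template for which the required level of $\BA^k$ was shown to be
unbounded and sublogarithmic.

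Computations have been encoded in constraint problems before. Feder and
Vardi~\cite{FV98} encoded Turing machines in monotone SNP, and Bodirsky and
Grohe~\cite{BG08} obtained intermediate CSPs on infinite domains. Closest to our
work, Larrauri~\cite{Lar25} encoded tilings in finite promise templates. He
proved that rounding the standard relaxations can be hard and that solvability
by them is undecidable. There the tiled grid lies in the solution of a
relaxation. We need a grid that is forced by the instance in a reduction between
\emph{decision} problems, although the yes-instances of the reduction collapse
onto a fixed finite structure.

\paragraph{Contributions}
We study two questions. Firstly, is there any gap above the constant levels of
the $\BLP+\AIP$ hierarchy? Secondly, would a dichotomy for PCSPs force their
algorithms to be uniform, as the algorithms for CSPs have turned out to be?

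Theorem~\ref{thm:gap} answers the first question in the negative. The level
needed by a finite template can be unbounded and yet lie below any prescribed
computable, non-decreasing and unbounded function, such as $\log^* n$ or the
inverse Ackermann function.

Theorem~\ref{thm:uniform} answers the second question positively for computable
sequences of templates with a common strict structure. We do not settle the
dichotomy problem. We show that, to refute the dichotomy, it is enough to find
such a sequence of \emph{tractable} templates whose running times need unbounded
exponents.

Both results come from Theorem~\ref{thm:sim}, which packs infinitely many targets
into one. The new ingredient is to use the order of magnitude of a probability in
the linear relaxation as an address on the tape of a Turing machine. Addresses
are small on small instances, because a feasible linear program has a solution
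of small bit size. On the other hand, label cover instances of low value force
arbitrarily many consecutive addresses to appear.

\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$. A function $\N\to\N$ is an \emph{order function}
if it is computable, non-decreasing and unbounded. All structures are relational,
with a finite non-empty domain and a finite signature. The domain of $\X$ is $X$.
Its elements are also called \emph{variables}, and the tuples in its relations
\emph{constraints}. We write $\|\X\|$ for the size of an encoding of $\X$. For
$U\subseteq X$, a map $U\to A$ is a \emph{partial homomorphism} if it preserves
every constraint whose variables all lie in $U$.

\begin{definition}
A \emph{template} is a pair $(\A,\B)$ of structures of the same signature with
$\A\to\B$. The yes-instances of $\PCSP(\A,\B)$ are the structures $\X$ with
$\X\to\A$, and the no-instances are those with $\X\not\to\B$.
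\end{definition}

An algorithm or oracle \emph{solves} a promise problem if it accepts all
yes-instances and rejects all no-instances. The problem is \emph{tractable} if a
polynomial-time algorithm solves it. It is \emph{NP-hard} if some polynomial-time
oracle machine decides SAT with every oracle that solves it. This includes
hardness under many-one reductions.

A \emph{label cover instance} $G$ is a bipartite multigraph with at least one
edge, together with a finite non-empty set $\Sigma_w$ of labels for each node
$w$, and a map $\pi\colon\Sigma_u\to\Sigma_v$ for each edge from a left node $u$
to a right node $v$. A labelling satisfies the edge if $\pi$ sends the label of
$u$ to the label of $v$. The \emph{value} of $G$ is the largest fraction of edges
satisfied by a labelling. We use the theorem of Moshkovitz and Raz in the
following form. What matters is that the exponent does not depend on
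$\varepsilon$.

\begin{theorem}[\cite{MR10}]\label{thm:mr}
There are a constant $c_0$, a computable function $F_0$, and an algorithm that,
given a 3-CNF formula $\varphi$ and a rational $\varepsilon>0$, produces in time
$F_0(\varepsilon)|\varphi|^{c_0}$ a label cover instance with at most
$F_0(\varepsilon)$ labels per node. Its value is $1$ if $\varphi$ is satisfiable
and at most $\varepsilon$ otherwise.
\end{theorem}

The nodes, edges and labels of the \emph{parallel repetition} $G^t$ are
$t$-tuples of those of $G$, and its maps act coordinatewise.

\begin{theorem}[\cite{Raz98}]\label{thm:raz}
If $G$ has value less than $1$, then the value of $G^t$ tends to $0$ as
$t\to\infty$.
\end{theorem}

It will be convenient to describe targets by sentences.

\begin{definition}[cf.~\cite{FV98}]
A \emph{monotone SNP sentence of width $m$} over a signature $\sigma$ has the form
\[
\Phi=\exists Q_1\cdots\exists Q_s\ \forall x_1\cdots\forall x_m\ \varphi .
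\]
Here the $Q_i$ are new relation symbols, all symbols have arity between $1$ and
$m$, and $\varphi$ is a quantifier-free formula without equality in which the
symbols of $\sigma$ occur only negatively.
\end{definition}

We present $\varphi$ as a list of axioms, with the symbols of $\sigma$ appearing
only as premises.

\subsection{Algorithms}

\begin{definition}
A \emph{level-$k$ solution} for $\X$ with respect to $\A$ consists of a function
$\lambda_U\colon A^U\to\Q$ for each $U\subseteq X$ with $|U|\leq k$, such that
\begin{itemize}
\item $\lambda_\emptyset=1$;
\item $\lambda_U(\alpha)=0$ unless $\alpha$ is a partial homomorphism;
\item $\lambda_{U'}(\beta)=\sum_{\alpha|_{U'}=\beta}\lambda_U(\alpha)$ whenever
$U'\subseteq U$.
\end{itemize}
The algorithm $\BA^k$ \emph{accepts} $\X$ if there are a non-negative level-$k$
solution $\lambda$ and an integer level-$k$ solution $\tau$ such that
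$\tau_U(\alpha)\neq 0$ implies $\lambda_U(\alpha)>0$.
\end{definition}

For fixed $\A$, acceptance can be decided in time $\|\X\|^{O(k)}$, and every
yes-instance is accepted. We say that $\BA^k$ is \emph{correct} on an instance of
$\PCSP(\A,\B)$ unless the instance is a no-instance and is accepted.

Our lower bound uses two known facts. The first is the standard lower bound for
parity constraints.

\begin{theorem}[\cite{Gri01,Sch08}]\label{thm:xor}
For every $k$ there is an unsatisfiable system of linear equations modulo $2$,
each in three distinct variables, that has a non-negative level-$k$ solution.
\end{theorem}

The second concerns reversible pebbling of a path. A \emph{move} changes a set
$I$ of positive integers by adding or removing $1$, or by adding or removing
$i+1$ for some $i\in I$. A set is \emph{$k$-reachable} if it can be obtained from
$\emptyset$ by moves through sets of size at most $k$.

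\begin{theorem}[\cite{LV96,CDG01}]\label{thm:pebble}
Every $k$-reachable set is contained in $[2^k-1]$.
\end{theorem}

\section{Results}
\label{sec:results}

Our first result says that the $\BLP+\AIP$ hierarchy has no gap.

\begin{theorem}[\textbf{Main \#1}]\label{thm:gap}
For every order function $g$ there is a template $(\A',\B')$ such that
$\BA^{g(n)}$ is correct on all instances of $\PCSP(\A',\B')$ with $n$ variables,
for all large $n$, while $\BA^k$ does not solve $\PCSP(\A',\B')$ for any constant
$k$. Moreover, $\PCSP(\A',\B')$ is tractable.
\end{theorem}

It follows from a general construction. A \emph{sequence of targets} for $\A$ is
a sequence of structures $\B_1,\B_2,\ldots$ such that $\A\to\B_k$ and $\B_k$ can
be computed from $k$.

\begin{theorem}\label{thm:sim}
For every structure $\A$ there are a structure $\A'$, a constant $c$, and a
polynomial-time algorithm $\mathcal{R}$ with the following property. For every
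sequence of targets $(\B_k)$ for $\A$ and every order function $h$, there is a
template $(\A',\B')$ such that the following hold.
\begin{enumerate}[(i)]
\item\label{it:hard} There are a computable function $F$ and an algorithm that,
given $k$ and $\X$, produces in time $F(k)\|\X\|^c$ an instance $\Y$. If
$\X\to\A$ then $\Y\to\A'$, and if $\Y\to\B'$ then $\X\to\B_k$.
\item\label{it:easy} Given an instance $\Y$ with $n$ variables, $\mathcal{R}$
either rejects or outputs an instance $\X$. If $\Y\to\A'$, then it outputs an
$\X$ with $\X\to\A$. If it outputs an $\X$ with $\X\to\B_k$ for all
$k\leq h(n)$, then $\Y\to\B'$.
\end{enumerate}
\end{theorem}

So $\PCSP(\A',\B')$ is as hard as every $\PCSP(\A,\B_k)$, up to a polynomial of
fixed degree. On $n$ variables it is no harder than the first $h(n)$ of these
problems together. Choosing $h$ by diagonalisation gives our second main result.

\begin{theorem}[\textbf{Main \#2}]\label{thm:uniform}
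Let $(\B_k)$ be a sequence of targets for $\A$ such that every $\PCSP(\A,\B_k)$
is tractable. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There is a template whose PCSP is neither tractable nor NP-hard.
\item There are a constant $c$, a computable function $F$, and one algorithm
that, given $k$ and $\X$, solves $\PCSP(\A,\B_k)$ on $\X$ in time $F(k)\|\X\|^c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:uniform} does not assume that algorithms for the problems
$\PCSP(\A,\B_k)$, or their exponents, can be computed from $k$. It applies, for
instance, to an enumeration of all $\B$ for which a fixed sound and recursively
axiomatised theory proves $\PCSP(\A,\B)$ tractable. Our proof does need the
strict structure to be the same for all $k$.
\end{remark}

Theorems~\ref{thm:sim} and~\ref{thm:uniform} are proved in
Section~\ref{sec:sim}, and Theorem~\ref{thm:gap} in Section~\ref{sec:gap}. Both
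sections use the fact that a monotone SNP sentence can serve as a target once
tuples are treated as variables. This is a version of the reduction to a finite
structure of types due to Bodirsky and Mottet~\cite{BM16}.

Let $\sigma$ be a signature with arities at most $m$. Let $\sigma^{[m]}$ have a
binary symbol $E_\pi$ for each map $\pi\colon[m]\to[m]$ and a unary symbol $U_R$
for each $R\in\sigma$. We view $m$-tuples as maps on $[m]$, and below $r$ denotes
the arity of $R$. We need three constructions.
\begin{itemize}
\item For a $\sigma$-structure $\bZ$, the $\sigma^{[m]}$-structure $\bZ^{[m]}$
has domain $Z^m$. The relation $E_\pi$ consists of the pairs $(\bz,\bz\circ\pi)$,
and $U_R$ of the tuples $\bz$ with $(z_1,\ldots,z_r)\in R^{\bZ}$. Clearly
$\bZ\to\D$ implies $\bZ^{[m]}\to\D^{[m]}$.
\item For a $\sigma^{[m]}$-structure $\Y$, the domain of the $\sigma$-structure
$\Y_\flat$ is obtained from $Y\times[m]$ by identifying $(v',i)$ with
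$(v,\pi(i))$ whenever $(v,v')\in E_\pi^{\Y}$. Write $[v,i]$ for the class of
$(v,i)$. The relation $R$ consists of the tuples $([v,1],\ldots,[v,r])$ with
$v\in U_R^{\Y}$.
\item For a monotone SNP sentence $\Phi$ of width $m$, the elements of the
$\sigma^{[m]}$-structure $\B_\Phi$ are the models $M$ of the first-order part of
$\Phi$ with domain $[m]$. For a map $\pi$ into the domain of a structure $M$,
let $\pi^*M$ be the pullback, in which a relation holds on a tuple if it holds in
$M$ on its image. Pullbacks of models are models, as $\Phi$ has no equality. The
relation $E_\pi$ consists of the pairs $(M,\pi^*M)$, and $U_R$ of the $M$ in
which $R(1,\ldots,r)$ holds.
\end{itemize}

\begin{proposition}\label{prop:tuples}
Let $\bZ$ and $\D$ be $\sigma$-structures, let $\Y$ be a
$\sigma^{[m]}$-structure, and let $\Phi$ be a monotone SNP sentence of width $m$.
\begin{enumerate}[(a)]
\item $\bZ\models\Phi$ if and only if $\bZ^{[m]}\to\B_\Phi$.
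\item If $\Y\to\D^{[m]}$ then $\Y_\flat\to\D$. If $\Y_\flat\models\Phi$ then
$\Y\to\B_\Phi$.
\item If $\Y$ has a non-negative (respectively, integer) level-$(k+m+1)$ solution
with respect to $\D^{[m]}$, then $\Y_\flat$ has a non-negative (respectively,
integer) level-$k$ solution with respect to $\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If an expansion $\bZ^+$ of $\bZ$ witnesses $\Phi$, then
$\bz\mapsto\bz^*\bZ^+$ is a homomorphism to $\B_\Phi$. Conversely, let
$f\colon\bZ^{[m]}\to\B_\Phi$. Define a structure $\bZ^+$ on $Z$ as follows. For
each symbol $Q$ of arity $r$, quantified or in $\sigma$, let $Q(z_1,\ldots,z_r)$
hold if $Q(1,\ldots,r)$ holds in $f(z_1,\ldots,z_r,z_r,\ldots,z_r)$. Since
$f(\bz\circ\pi)=\pi^*f(\bz)$ for all $\pi$, we get $f(\bz)=\bz^*\bZ^+$ for all
$\bz$. Hence $\bZ^+$ satisfies the first-order part of $\Phi$. As $f$ preserves
each $U_R$, the $\sigma$-relations of $\bZ^+$ contain those of $\bZ$. They occur
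only negatively in $\Phi$, so we may shrink them to those of $\bZ$.

(b) If $f\colon\Y\to\D^{[m]}$, then $[v,i]\mapsto f(v)_i$ is a well-defined
homomorphism to $\D$. For the second claim, $v\mapsto([v,1],\ldots,[v,m])$ is a
homomorphism $\Y\to(\Y_\flat)^{[m]}$, and (a) applies.

(c) Let $\lambda$ be the given solution. For a sequence
$s=((v_1,i_1),\ldots,(v_\ell,i_\ell))$ with $\ell\leq k+m$, let $\mu_s$ be the
push-forward of $\lambda_{\{v_1,\ldots,v_\ell\}}$ to $D^\ell$ under
$\alpha\mapsto(\alpha(v_j)_{i_j})_{j}$. Suppose that $(v,v')\in E_\pi^{\Y}$, and
replace an entry $(v',i)$ of $s$ by $(v,\pi(i))$. This does not change $\mu_s$.
Indeed, both versions can be computed from one $\lambda_U$ with $v,v'\in U$ and
$|U|\leq k+m+1$, and on its support $\alpha(v')=\alpha(v)\circ\pi$. So $\mu_s$
depends only on the classes of the entries of $s$. In particular, it is supported
on tuples in which entries of the same class get the same value.

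The functions $\mu_s$ for sequences of at most $k$ distinct classes have
consistent marginals. Suppose that such a sequence contains all the variables of
a constraint $R([v,1],\ldots,[v,r])$ with $v\in U_R^{\Y}$. Append
$(v,1),\ldots,(v,r)$ to it. On the support of the resulting function, the last
$r$ values form a tuple of $R^{\D}$ and repeat the corresponding earlier values.
Hence $\mu_s$ vanishes on assignments that violate the constraint.
\end{proof}

\section{Simulating targets}
\label{sec:sim}

We first explain the idea. A homomorphism from $\X$ to every $\B_k$ can be
written down by giving each variable an infinite binary string, and a Turing
machine can check each constraint on these strings. A monotone SNP sentence can
guess the strings and the run of the machine, provided that some variables of the
instance serve as consecutive addresses $0,1,2,\ldots$. The instance cannot
simply list these variables along a path. Yes-instances map to a finite
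structure, so the sentence must allow the path to be folded up.

We therefore let the sentence guess the addresses as well. The variables behave
like events, and an event of probability about $2^{-i}$ has address $i$. When an
event is split in two, the larger part has the same address or the next one. So
repeated splitting either passes through many consecutive addresses or ends at a
heavy atom, and heavy atoms can be decoded.

Fix $\A$ with signature $\sigma$, a sequence of targets $(\B_k)$, and an order
function $h$. Let $m$ be the largest arity in $\sigma$ plus five. Let $\E$ be the
structure on $\{0,1\}$ with three new relations
\begin{equation}\label{eq:events}
\Full(e)\colon\ e=1,\qquad \Eq(e,f)\colon\ e=f,\qquad
\Split(e,f,f')\colon\ e=f+f',
\end{equation}
where addition is over $\Q$. Let $\D$ have domain $A\times\{0,1\}$, with the
relations of $\A$ imposed on first coordinates and those of $\E$ on second
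coordinates. For a structure $\bZ$ in the signature of $\D$, write $\bZ|_\sigma$
for its $\sigma$-reduct. A \emph{weighting} of $\bZ$ is a map $Z\to[0,1]$ under
which every $\Full$, $\Eq$ and $\Split$ constraint satisfies its equation
in~\eqref{eq:events}.

\paragraph{Addresses}
Our sentence $\Phi$ quantifies over a binary relation $\preceq$, a unary relation
$O$ (origin), and a binary relation $S$ (successor). Write $e\sim f$ if
$e\preceq f$ and $f\preceq e$, and write $e\prec f$ if $e\preceq f$ and not
$f\preceq e$. The axioms are as follows.
\begin{enumerate}[({A}1)]
\item The relation $\preceq$ is a total preorder. The relations $O$ and $S$ are
preserved when an argument is replaced by a $\sim$-equivalent one.
\item If $O(e)$, then $e\preceq f$. If $S(e,f)$, then $e\prec f$, and
$e\prec d\prec f$ does not hold.
\item If $\Full(e)$, then $O(e)$. If $\Eq(e,f)$, then $e\sim f$.
\item If $\Split(e,f,f')$, then $e\preceq f$ and $e\preceq f'$, and at least one
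of $e\sim f$, $e\sim f'$, $S(e,f)$ and $S(e,f')$ holds.
\item If $\Split(e,f,f')$ and $f\sim f'$, and if $O(f)$ or $S(d,f)$ holds, then
$e\prec f$.
\end{enumerate}
A \emph{ladder of length $K$} is a sequence $e_0,\ldots,e_K$ with $O(e_0)$ and
$S(e_i,e_{i+1})$ for all $i<K$.

For a label cover instance $G$, let $\Ev(G)$ have a variable $\ev{w}{P}$ for each
node $w$ and each $P\subseteq\Sigma_w$. Its constraints are
\[
\Full(\ev{w}{\Sigma_w}),\qquad
\Split(\ev{w}{P\cup P'},\ev{w}{P},\ev{w}{P'}),\qquad
\Eq(\ev{v}{P},\ev{u}{\pi^{-1}(P)}).
\]
The second is imposed for all disjoint $P,P'\subseteq\Sigma_w$, and the third for
each edge $(u,v)$ with map $\pi$ and each $P\subseteq\Sigma_v$. If $G$ has value
$1$, then $\Ev(G)\to\E$: take a labelling that satisfies all edges, and send
$\ev{w}{P}$ to $1$ exactly if $P$ contains the label of $w$.

\begin{proposition}\label{prop:ladder}
Let $G$ have value at most $2^{-K}$, and let $\bZ$ contain $\Ev(G)$. Then every
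expansion of $\bZ$ that satisfies (A1)--(A5) has a ladder of length $K$.
\end{proposition}

\begin{proof}
Number the $\sim$-classes $0,1,2,\ldots$ in increasing order. By (A2), the
element $e_i$ of any ladder lies in class $i$. Ladders exist by (A3). Let
$e_0,\ldots,e_j$ be a longest one, and suppose that $j<K$. Call a variable
\emph{heavy} if its class is at most $j$. By (A1), every heavy $f$ satisfies
$O(f)$ or $S(d,f)$ for some $d$, so (A5) applies to it. If $e$ is heavy and
$S(e,f)$ holds, then $f$ is heavy, since otherwise $f$ would extend the ladder.

For a node $w$, let $L_w$ be the set of labels $a$ such that $\ev{w}{\{a\}}$ is
heavy. We establish three properties of these sets.

\emph{The set $L_w$ is non-empty.} The variable $\ev{w}{\Sigma_w}$ is heavy by
(A3). Take a minimal $P$ with $\ev{w}{P}$ heavy. If $P=\emptyset$, then (A5)
gives $\ev{w}{\emptyset}\prec\ev{w}{\emptyset}$, which is impossible. If
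$|P|\geq2$, split $P$ into two non-empty parts. By (A4) one of them is heavy,
contrary to minimality. So $P$ is a singleton.

\emph{We have $|L_w|<2^K$.} Let $P$ and $P'$ be disjoint, with $\ev{w}{P}$ and
$\ev{w}{P'}$ in classes at most $i$, where $i\leq j$. Then $\ev{w}{P\cup P'}$
lies in a class at most $i-1$. This follows from (A5) if both classes equal $i$,
and from (A4) otherwise. Starting from $2^{j+1}$ heavy singletons and merging
them in pairs $j+1$ times, we would reach a negative class. Hence
$|L_w|<2^{j+1}\leq 2^K$.

\emph{For an edge $(u,v)$ with map $\pi$, we have $\pi(L_u)\subseteq L_v$.} Let
$a\in L_u$ and $b=\pi(a)$. By (A3) and (A4),
$\ev{v}{\{b\}}\sim\ev{u}{\pi^{-1}(b)}\preceq\ev{u}{\{a\}}$. So $b\in L_v$.

Give each left node $u$ any label from $L_u$, and each right node $v$ a uniformly
random label from $L_v$. Each edge is satisfied with probability greater than
$2^{-K}$, a contradiction.
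\end{proof}

\paragraph{Machines}
Cut an infinite binary string $w$ into consecutive blocks of lengths
$|B_1|,|B_2|,\ldots$. Let $w(k)\in B_k$ be the image of the $k$-th block under a
surjection $\{0,1\}^{|B_k|}\to B_k$ that can be computed from $k$.

For each $R\in\sigma$ of arity $r$ we fix a deterministic Turing machine $M_R$.
It has a single one-way infinite tape, with a work track and with $r$ read-only
tracks that hold infinite strings $w_1,\ldots,w_r$. It works in stages
$k=1,2,\ldots$. In stage $k$ it first idles for more than $2mn$ steps, where $n$
is the largest integer with $h(n)<k$, if there is one. It then computes $\B_k$,
and it halts if $(w_1(k),\ldots,w_r(k))\notin R^{\B_k}$. Otherwise it goes on to
the next stage. Two properties follow.
\begin{enumerate}[({M}1)]
\item If $(w_1(k),\ldots,w_r(k))\in R^{\B_k}$ for all $k\leq h(n)$, then $M_R$
does not halt within $2mn$ steps.
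\item There is a computable function $s$ such that, for all $R$ and $k$, if
$(w_1(k),\ldots,w_r(k))\notin R^{\B_k}$, then $M_R$ halts within $s(k)$ steps.
\end{enumerate}
For (M2), note that the first $k$ stages depend only on the first $k$ blocks of
the strings.

We record a run in the usual tableau over a finite alphabet. Its entry $(i,j)$,
for $i,j\geq0$, gives the content of cell $i$ at time $j$, together with the
state if the head is there. A halted configuration is repeated forever. Entry
$(i,j+1)$ is a fixed function $\rho_R$ of the entries $(i-1,j)$, $(i,j)$ and
$(i+1,j)$, where a boundary symbol $\#$ stands for the entry $(-1,j)$.

The sentence $\Phi$ also quantifies over a binary relation $\Bit(x,e)$ and, for
each $R$, over a function $T_R(\bx,e,t)$ with values in the tableau alphabet,
where $\bx=(x_1,\ldots,x_r)$. The function is represented by one relation for
each value, with axioms saying that exactly one of them holds. The remaining
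axioms are as follows.
\begin{enumerate}[({T}1)]
\item If $O(t)$ and $O(e)$, then $T_R(\bx,e,t)$ has input bits
$\Bit(x_1,e),\ldots,\Bit(x_r,e)$, a blank work track, and the head in the initial
state. If $O(t)$ and $S(e^-,e)$, then the same holds without the head.
\item If $S(t,t^+)$, $S(e,e^+)$ and $S(e^-,e)$, then
\[
T_R(\bx,e,t^+)=\rho_R\bigl(T_R(\bx,e^-,t),\,T_R(\bx,e,t),\,T_R(\bx,e^+,t)\bigr).
\]
If $S(t,t^+)$, $S(e,e^+)$ and $O(e)$, then the same holds with $\#$ as the first
argument of $\rho_R$.
\item If $R(\bx)$, then $T_R(\bx,e,t)$ does not contain the halting state.
\end{enumerate}
This completes the definition of $\Phi$. It is a monotone SNP sentence of width
$m$.

\begin{proposition}\label{prop:complete}
Suppose that $\bZ$ has at most $mn$ variables, that it has a weighting, and that
$\bZ|_\sigma\to\B_k$ for all $k\leq h(n)$. Then $\bZ\models\Phi$.
\end{proposition}

\begin{proof}
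The weightings form a non-empty polytope. A vertex $p$ of it is the unique
solution of an integer system of $|Z|$ equations, each with a coefficient vector
of Euclidean length at most $3$. By Cramer's rule and Hadamard's inequality,
every non-zero value of $p$ is at least $3^{-|Z|}$. Define
\[
a(e)=\lfloor\log_2(1/p(e))\rfloor,
\]
with $a(e)=\infty$ if $p(e)=0$. All finite values of $a$ are at most $2mn$. Let
$e\preceq f$ mean $a(e)\leq a(f)$, let $O(e)$ mean $a(e)=0$, and let $S(e,f)$
mean $a(f)=a(e)+1<\infty$.

Axioms (A1)--(A3) are immediate. Suppose that $p(e)=p(f)+p(f')$. Then $p(e)$ is
at least each summand and at most twice the larger one, which gives (A4). If
$a(f)=a(f')=i<\infty$, then both summands exceed $2^{-i-1}$. So $p(e)>2^{-i}$ and
$a(e)<i$, which gives (A5).

Choose strings $w_x$, for $x\in Z$, such that $x\mapsto w_x(k)$ is a homomorphism
$\bZ|_\sigma\to\B_k$ for every $k\leq h(n)$. Let $\Bit(x,e)$ be the bit of $w_x$
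in position $a(e)$. Let $T_R(\bx,e,t)$ be the entry $(a(e),a(t))$ of the tableau
of $M_R$ on $w_{x_1},\ldots,w_{x_r}$. When an address is infinite, use the bit
$0$ and any symbol without a head. The premises of (T1) and (T2) force all
addresses involved to be finite, so these axioms hold. Axiom (T3) holds by (M1).
\end{proof}

\begin{proposition}\label{prop:sound}
Let $\bZ$ be the disjoint union of a $\sigma$-structure $\X$ and of $\Ev(G)$,
where $G$ has value at most $2^{-2s(k)}$. If $\bZ\models\Phi$, then $\X\to\B_k$.
\end{proposition}

\begin{proof}
Let $K=2s(k)$. By Proposition~\ref{prop:ladder}, an expansion that witnesses
$\Phi$ has a ladder $e_0,\ldots,e_K$. For $x\in X$, let $w_x$ consist of the bits
$\Bit(x,e_0),\ldots,\Bit(x,e_K)$ followed by zeros.

Consider a constraint $R(\bx)$ of $\X$. By (T1), (T2) and induction on $j$, the
value $T_R(\bx,e_i,e_j)$ is the entry $(i,j)$ of the tableau of $M_R$ on
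$w_{x_1},\ldots,w_{x_r}$ whenever $i+j\leq K$. At a time $j\leq s(k)$ the head is
in a cell $i\leq j$, so its entry is among these. By (T3), the machine does not
halt within $s(k)$ steps. By (M2), $(w_{x_1}(k),\ldots,w_{x_r}(k))\in R^{\B_k}$.
Thus $x\mapsto w_x(k)$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $\A'=\D^{[m]}$ and $\B'=\B_\Phi$. The second coordinate is a weighting of
$\D$, and $\D|_\sigma\to\A\to\B_k$ for all $k$. So $\D\models\Phi$ by
Proposition~\ref{prop:complete}, and $\A'\to\B'$ by
Proposition~\ref{prop:tuples}(a).

For~(\ref{it:hard}), write down a 3-CNF formula of polynomial size that is
satisfiable if and only if $\X\to\A$. Apply Theorem~\ref{thm:mr} with
$\varepsilon=2^{-2s(k)}$ to obtain $G$. Let $\bZ$ be the disjoint union of $\X$
and $\Ev(G)$, and output $\Y=\bZ^{[m]}$. This takes time $F(k)\|\X\|^c$, where $F$
is computable and $c$ depends only on $\A$.

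If $\X\to\A$, then $G$ has value $1$. Hence $\bZ\to\D$ and $\Y\to\A'$. Now suppose
that $\Y\to\B'$, so that $\bZ\models\Phi$ by Proposition~\ref{prop:tuples}(a). If
$\X\to\A$, then certainly $\X\to\B_k$. Otherwise $G$ has value at most
$\varepsilon$, and $\X\to\B_k$ by Proposition~\ref{prop:sound}.

For~(\ref{it:easy}), the algorithm $\mathcal{R}$ computes $\Y_\flat$, which has
at most $mn$ variables. It tests by linear programming whether $\Y_\flat$ has a
weighting. If not, it rejects. Otherwise it outputs $\X=\Y_\flat|_\sigma$. If
$\Y\to\A'$, then $\Y_\flat\to\D$ by Proposition~\ref{prop:tuples}(b), so there is
a weighting and $\X\to\A$. If there is a weighting and $\X\to\B_k$ for all
$k\leq h(n)$, then $\Y_\flat\models\Phi$ by Proposition~\ref{prop:complete}, and
$\Y\to\B'$ by Proposition~\ref{prop:tuples}(b).

Finally, $\A'$ and $\mathcal{R}$ depend neither on $(\B_k)$ nor on $h$.
\end{proof}

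The last observation lets us choose $h$ by a delayed diagonalisation in the style
of Ladner~\cite{Lad75}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If $\mathrm{P}=\mathrm{NP}$, then (b) holds because we can decide whether
$\X\to\A$. So assume that $\mathrm{P}\neq\mathrm{NP}$, and take $\A'$ and
$\mathcal{R}$ from Theorem~\ref{thm:sim}.

Define a promise problem $\Pi_k$ as follows. Its yes-instances are the $\Y$ with
$\Y\to\A'$. Its no-instances are the $\Y$ on which $\mathcal{R}$ rejects, or
outputs an $\X$ with $\X\not\to\B_j$ for some $j\leq k$. These two sets are
disjoint, and they are decidable uniformly in $k$. Each $\Pi_k$ is tractable: run
$\mathcal{R}$, followed by algorithms for $\PCSP(\A,\B_j)$ for $j\leq k$.

Let $N_1,N_2,\ldots$ enumerate the oracle machines with polynomial clocks. With a
polynomial-time algorithm for $\Pi_k$ as its oracle, $N_k$ does not decide SAT.
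So there is a run of $N_k$ on some formula that ends with the wrong answer,
although equal queries receive equal answers and every answer respects the
promise of $\Pi_k$. Such a run can be found from $k$ by exhaustive search. We can
therefore compute integers $n_1<n_2<\cdots$ such that every instance queried in
the $k$-th run has at most $n_k$ variables. Let
\[
h(n)=\min\{k\geq1: n\leq n_k\}.
\]
This is an order function. Let $\B'$ be given by Theorem~\ref{thm:sim}.

The problems $\PCSP(\A',\B')$ and $\Pi_k$ have the same yes-instances. Since
$h(n)\leq k$ for $n\leq n_k$, part~(\ref{it:easy}) shows that every no-instance
of $\PCSP(\A',\B')$ with at most $n_k$ variables is a no-instance of $\Pi_k$. So
the answers in the $k$-th run extend to an oracle that solves $\PCSP(\A',\B')$,
and $N_k$ errs with this oracle. Hence $\PCSP(\A',\B')$ is not NP-hard. If it is
not tractable, then (a) holds. If it is, then composing its algorithm with the
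reduction in part~(\ref{it:hard}) gives (b).
\end{proof}

\section{Raising the level}
\label{sec:gap}

To prove Theorem~\ref{thm:gap}, we construct targets that are each solved by some
level of the hierarchy, with no level sufficient for all of them. The $j$-th
target checks $j$ steps of a procedure that alternates between following
implications and solving linear equations.

Let $\A_0$ be the structure on $\{0,1\}$ with the \emph{implication} $x\leq y$
and the four \emph{linear} relations
\[
x=0,\qquad x=1,\qquad x\oplus y\oplus z=0,\qquad x\oplus y\oplus z\oplus w=0.
\]
For $j\geq1$, let $\Psi_j$ be the sentence that quantifies over unary relations
$J_0,\ldots,J_j$ and binary relations $W_0,\ldots,W_{j-1}$, and that has the
following axioms for $0\leq d<j$. We read $W_d(x,\cdot)$ as a Boolean assignment.
\begin{enumerate}[({J}1)]
\item If $x\leq y$ is a constraint and $x\in J_{d+1}$, then $y\in J_d$.
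\item If $x\notin J_d$, then $W_d(x,\cdot)$ satisfies every linear constraint, is
$1$ on $J_{d+1}$, and is $0$ at $x$.
\item If $x=0$ is a constraint, then $x\notin J_0$.
\end{enumerate}
Each $\Psi_j$ is a monotone SNP sentence of width $5$.

\begin{proposition}\label{prop:closure}
There is a polynomial-time algorithm that accepts every $\X$ with $\X\to\A_0$,
and accepts only instances that satisfy $\Psi_j$ for all $j$.
\end{proposition}

\begin{proof}
Start with $J=\emptyset$, and consider the system formed by the linear
constraints and the equations $x=1$ for $x\in J$. Reject if it is inconsistent.
Otherwise add to $J$ each variable that is $1$ in all its solutions, and each $y$
with a constraint $x\leq y$ where $x\in J$. Repeat this, and accept once $J$ is
stable. A homomorphism to $\A_0$ solves every system that arises, so in that case
we accept. On acceptance, setting $J_d=J$ for all $d$ and choosing suitable
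solutions as $W_d(x,\cdot)$ satisfies (J1)--(J3).
\end{proof}

\begin{proposition}\label{prop:upper}
If $\X$ has an integer level-$(j+4)$ solution with respect to $\A_0$, then
$\X\models\Psi_j$.
\end{proposition}

\begin{proof}
Let $\tau$ be the solution. We work with multilinear polynomials over $\Z_2$ in
the variables $X$, viewed as functions on $\{0,1\}^X$. Define a linear functional
$L$ on the polynomials of degree at most $j+4$ by
$L(\prod_{x\in U}x)=\tau_U(1,\ldots,1)\bmod 2$. If $f$ depends only on a set $U$
of at most $j+4$ variables, then $L(f)=\sum_\alpha\tau_U(\alpha)f(\alpha)$. In
particular, $L(f)=0$ if $f$ vanishes on all partial homomorphisms on $U$. Put
\[
J_d=\{x\in X: L((1-x)f)=0\text{ for all $f$ of degree at most $d$}\}.
\]

For (J1), let $f$ be a monomial of degree at most $d$. Then
\[
L((1-y)f)=L(x(1-y)f)+L((1-x)(1-y)f).
\]
The first term is zero because of the constraint $x\leq y$, and the second
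because $x\in J_{d+1}$.

For (J2), let $x\notin J_d$. Choose a monomial $f$ of degree at most $d$ such
that $q=(1-x)f$ has $L(q)=1$, and set $W_d(x,z)=L(qz)$. This is $0$ for $z=x$.
For $z\in J_{d+1}$ we have $L(q(1-z))=0$, so $W_d(x,z)=1$. For a linear
constraint $\bigoplus_i z_i=b$, the polynomial $q\cdot(\sum_i z_i-b)$ involves at
most $d+5\leq j+4$ variables and vanishes on the partial homomorphisms on them.
Hence $\bigoplus_i W_d(x,z_i)=b$.

For (J3), the constraint $x=0$ gives $L(1-x)=1$.
\end{proof}

For the lower bound we start from a chain of implications. Such chains have
unbounded Nullstellensatz degree~\cite{BP98}, which can be seen through
reversible pebbling~\cite{dRMNR21}. Linear programming refutes them, so we insert
parity constraints to hide the links from it.

\begin{proposition}\label{prop:lower}
For every $K\geq1$ there are an instance $\X$ and a $j$ such that $\BA^K$ accepts
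$\X$ with respect to $\A_0$, and $\X\not\models\Psi_j$.
\end{proposition}

\begin{proof}
Let $\mathcal{S}$ be the system given by Theorem~\ref{thm:xor} for level $K$, and
let $N=2^K$. The instance consists of $N$ \emph{wires}. Wire $i$ has variables
$y_i,x_i,w_i$ and its own copy of the variables of $\mathcal{S}$. It has the
constraint $y_i\oplus x_i\oplus w_i=0$. It also has the equations of
$\mathcal{S}$, with each right-hand side $1$ replaced by $w_i$. The wires are
joined by the constraints
\begin{equation}\label{eq:chain}
y_1=1,\qquad x_i\leq y_{i+1}\quad(1\leq i<N),\qquad x_N=0.
\end{equation}

As $\mathcal{S}$ is unsatisfiable, the linear constraints imply $w_i=0$, and
hence $x_i=y_i$. Let $j=2N$, and suppose that $\X\models\Psi_j$. Axiom (J2) gives
$y_1\in J_{j-1}$. It also shows that $y_i\in J_{d+1}$ implies $x_i\in J_d$.
Together with (J1), this gives $x_i\in J_{j-2i}$ for all $i$. So $x_N\in J_0$,
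contrary to (J3).

\emph{The integer solution.} Take Boolean variables $u_1,\ldots,u_N$. Define a
linear functional $L$ on the integer multilinear polynomials of degree at most
$K$ by letting $L(\prod_{i\in I}u_i)$ be $1$ if $I$ is $K$-reachable, and $0$
otherwise. For $|I|\leq K$ and $\beta\in\{0,1\}^I$, let $\nu_I(\beta)$ be the
value of $L$ on the indicator function of $\beta$. These functions have
consistent marginals, and $\nu_\emptyset=1$.

Moves are reversible, so $L$ vanishes on those multiples of $1-u_1$ and of
$u_i(1-u_{i+1})$ that involve at most $K$ variables. By
Theorem~\ref{thm:pebble}, it also vanishes on such multiples of $u_N$. Therefore
$\nu_I(\beta)=0$ unless $\beta$ satisfies those of the conditions $u_1=1$,
$u_i\leq u_{i+1}$ and $u_N=0$ whose indices lie in $I$.

Say that wire $i$ is in \emph{state} $b\in\{0,1\}$ if $y_i=x_i=b$ and all its
other variables are $0$. This satisfies the constraints within the wire. Let $U$
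be a set of at most $K$ variables, and let $I$ be the set of wires that it meets.
Define $\tau_U$ as the push-forward of $\nu_I$ obtained by putting each wire
$i\in I$ in state $\beta_i$. Then $\tau$ is an integer level-$K$ solution.

\emph{The non-negative solution.} We allow a third state, \emph{broken}. In it
$y_i=w_i=1$ and $x_i=0$, and the other variables of the wire follow the
non-negative level-$K$ solution of $\mathcal{S}$. Call a choice of states for all
wires \emph{admissible} if it satisfies~\eqref{eq:chain}. For example, all wires
may be broken. Each admissible choice gives a non-negative level-$K$ solution, by
taking the product over the wires. Let $\lambda$ be the average of these
solutions.

Suppose that $\tau_U(\alpha)\neq0$. Then $\alpha$ comes from some $\beta$ with
$\nu_I(\beta)\neq0$. Put the wires in $I$ in the states given by $\beta$, and
break all others. This choice is admissible, because a broken wire has $y_i=1$
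and $x_i=0$. Its solution gives $\alpha$ weight $1$. So $\lambda_U(\alpha)>0$,
and $\BA^K$ accepts $\X$.
\end{proof}

\begin{theorem*}[Theorem~\ref{thm:gap} restated]
For every order function $g$ there is a template $(\A',\B')$ such that
$\BA^{g(n)}$ is correct on all instances of $\PCSP(\A',\B')$ with $n$ variables,
for all large $n$, while $\BA^k$ does not solve $\PCSP(\A',\B')$ for any constant
$k$. Moreover, $\PCSP(\A',\B')$ is tractable.
\end{theorem*}

\begin{proof}
Let $\A=\A_0^{[5]}$ and $\B_j=\B_{\Psi_j}$. By Proposition~\ref{prop:closure} we
have $\A_0\models\Psi_j$. So $(\B_j)$ is a sequence of targets for $\A$, by
Proposition~\ref{prop:tuples}(a). Let $h(n)=\max\{g(n)-18,0\}$, and let $\D$,
$\Phi$, $s$ and $(\A',\B')$ be as in Section~\ref{sec:sim}. The relations of $\A$
have arity at most $2$, so $m=7$.

\medskip
\noindent\textbf{Tractability.} Given $\Y$, run $\mathcal{R}$. If it outputs
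$\X$, run the algorithm of Proposition~\ref{prop:closure} on $\X_\flat$. If
$\Y\to\A'$, then $\X\to\A$ and $\X_\flat\to\A_0$, so we accept. If we accept, then
$\X\to\B_j$ for all $j$ by Proposition~\ref{prop:tuples}(b), so $\Y\to\B'$.

\medskip
\noindent\textbf{Level $g(n)$ suffices.} Let $g(n)\geq18$, and suppose that
$\BA^{g(n)}$ accepts an instance $\Y$ with $n$ variables. By
Proposition~\ref{prop:tuples}(c), $\Y_\flat$ has a non-negative and an integer
solution of level $g(n)-8$ with respect to $\D$. In the first, the probability
that the second coordinate of a variable is $1$ defines a weighting. So
$\mathcal{R}$ outputs $\X=\Y_\flat|_\sigma$.

Projecting the integer solution to first coordinates gives an integer solution of
the same level for $\X$ with respect to $\A$. By
Proposition~\ref{prop:tuples}(c) again, $\X_\flat$ has an integer solution of
level $g(n)-14$ with respect to $\A_0$. By Proposition~\ref{prop:upper},
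$\X_\flat\models\Psi_j$ for all $j\leq h(n)$. Hence $\X\to\B_j$ for these $j$,
and $\Y\to\B'$ by Theorem~\ref{thm:sim}(\ref{it:easy}).

\medskip
\noindent\textbf{No constant level suffices.} Fix $k\geq1$. Take $\X$ and $j$
from Proposition~\ref{prop:lower} for $K=35k$, with solutions $\lambda$ and
$\tau$. Then $\X^{[5]}\not\to\B_j$ by Proposition~\ref{prop:tuples}(a), and
$\X\not\to\A_0$ by Proposition~\ref{prop:closure}.

Define a label cover instance $G$ as follows. The left nodes are the constraints
of $\X$, labelled by their satisfying assignments. The right nodes are the
variables, labelled by $0$ or $1$. Each constraint is joined to its variables,
and the maps are restrictions. The value of $G$ is less than $1$. By
Theorem~\ref{thm:raz}, some $G^t$ has value at most $2^{-2s(j)}$. Let $\bZ$ be
the disjoint union of $\X^{[5]}$ and $\Ev(G^t)$, and let $\Y=\bZ^{[7]}$. By
Proposition~\ref{prop:sound} we have $\bZ\not\models\Phi$, so $\Y\not\to\B'$.

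It remains to show that $\BA^k$ accepts $\Y$. Take copies $0,1,\ldots,t$ of $\X$.
A variable of $\X^{[5]}$ \emph{reads} its entries in copy $0$. A variable
$\ev{w}{P}$ of $\Ev(G^t)$ reads, in each copy $i\geq1$, the variables in the
$i$-th coordinate of the node $w$. So a variable of $\bZ$ reads at most five
variables of each copy.

Partial homomorphisms on the variables read determine a value in $D$. For a
variable of $\X^{[5]}$, the first coordinate is the tuple of values of its
entries, and the second is $0$. For $\ev{w}{P}$, the first coordinate is a fixed
element of $A$. The second says whether the label of $w$ given by the partial
homomorphisms lies in $P$. A variable of $\Y$ reads what its seven entries read,
and receives the tuple of their values.

A set $U$ of at most $k$ variables of $\Y$ thus reads a set $U_i$ of at most
$35k=K$ variables in copy $i$. Partial homomorphisms on $U_0,\ldots,U_t$ determine
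a map $U\to A'$. This map is a partial homomorphism. Indeed, it comes from an
assignment to the entries of the tuples in $U$, so it preserves the binary
relations of $\Y$. The unary relations of $\Y$ ask that this assignment satisfy
constraints of $\bZ$. The unary constraints of $\X^{[5]}$ are constraints of $\X$
within $U_0$, and all other constraints of $\bZ$ hold by the definition of the
values.

Push the products $\prod_i\lambda_{U_i}$ and $\prod_i\tau_{U_i}$ forward along
this construction. It commutes with restriction to subsets of $U$, so we obtain a
non-negative and an integer level-$k$ solution for $\Y$. If the second is
non-zero at $\alpha$, then $\alpha$ comes from partial homomorphisms at which all
$\tau_{U_i}$ are non-zero. All $\lambda_{U_i}$ are positive there, so the first
solution is positive at $\alpha$. Hence $\BA^k$ accepts the no-instance $\Y$.
\end{proof}

\end{document}
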